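\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EV}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\imi}{\mathbf i}
\newcommand{\mcK}{\mathcal K}\newcommand{\mcL}{\mathcal L}\newcommand{\T}{\mathsf T}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\He}{He}\DeclareMathOperator{\Ch}{Ch}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Universality for $(GL_n,GL_k)$ skew Howe duality beyond Schur measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Through skew Howe duality, a state on $\bigwedge(\CC^n\otimes\CC^k)$ defines a random Young diagram in the $n\times k$ rectangle. Its local asymptotics are known for the dual Schur measures, where the cell $(i,j)$ is occupied with odds $x_iy_j$. We show that they do not depend on this product structure. For an arbitrary quasi-free state we find the limit shape, and if the covariance stays uniformly below $1$ we prove convergence to the discrete sine process at every bulk point. For independent cells with any piecewise Lipschitz profile of probabilities, bounded away from $0$ and $1$, we prove that the limit shape has only three kinds of singular points. The fluctuations at them are given by the Airy, Pearcey and discrete Hermite kernels. The main observation is that particle loss commutes with the duality, which makes these measures mixtures of explicit determinantal ensembles.
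\end{abstract}

\maketitle

\section{Introduction and main results}

The exterior algebra of $V=\CC^n\otimes\CC^k$ splits without multiplicities under $GL_n\times GL_k$ \cite{Ho}:
\[
\bigwedge V\cong\bigoplus_{\lambda\subseteq k^n}V_{GL_n}(\lambda)\otimes V_{GL_k}(\lambda').
\]
Let $\Pi_\lambda$ be the orthogonal projection onto the summand labelled by $\lambda$. Every state $\omega=\Tr(\varrho\,\cdot)$ on $\bigwedge V$ defines a random Young diagram with law $\omega(\Pi_\lambda)$.

Betea, Nazarov, Nikitin and Scrimshaw \cite{BNNS} studied the case where $\varrho$ is proportional to the action of $\operatorname{diag}(x)\otimes\operatorname{diag}(y)$. The law is then proportional to $s_\lambda(x)s_{\lambda'}(y)$ and is determinantal. From its kernel they derived the limit shape and four local regimes: sine, Airy, Pearcey and discrete Hermite. In their state the cells $(i,j)$ are occupied independently with probabilities $x_iy_j/(1+x_iy_j)$, and the determinantal structure comes from this product form. We prove that all four regimes persist without it.

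Let $0\le Q\le1$ be an operator on $V$, with orthonormal eigenvectors $e_x$ and eigenvalues $p_x$. Let $S$ be the random set containing each $x$ independently with probability $p_x$, and put $e_S=\bigwedge_{x\in S}e_x$. The \emph{quasi-free state} with covariance $Q$ is $\omega_Q(A)=\EV\langle e_S,Ae_S\rangle$. We study the measure
\begin{equation}\label{measure}
\mu_Q(\lambda)=\omega_Q(\Pi_\lambda)=\EV\,\|\Pi_\lambda e_S\|^2 .
\end{equation}
We call $Q$ \emph{diagonal} if its eigenvectors are the $e_i\otimes e_j$. It is then given by an arbitrary $n\times k$ matrix of probabilities $p_{ij}$. Passing from $x_iy_j$ to a general $Q$ is the analogue of passing from Wishart matrices with separable covariance to Gaussian matrices with arbitrary covariance. We know of no determinantal formula for $\mu_Q$ in general.

Put $N=n+k$. The points of $\ZZ+\frac12$ are \emph{sites}. The sites $a_i=\lambda_i-i+\frac12$, $i\ge1$, are the \emph{particles} of $\lambda$, and the other sites are its \emph{holes}. Our first result replaces the correlation kernel of \cite{BNNS}.

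\begin{thm}[Conditional correlation kernel]\label{thm:kernel}
Let $\|Q\|\le\theta<1$ and $q=1-\theta$. One can couple $\lambda\sim\mu_Q$ and $\nu\sim\mu_{Q/\theta}$ so that, given $\nu$, the particles of $\lambda$ form a determinantal process with kernel
\begin{equation}\label{kernel}
\mcK_\nu(m,m')=\oint\!\!\oint\frac{\Phi_m(z)}{\Phi_{m'+1}(w)}\,\frac{dz\,dw}{(2\pi\imi)^2(w-z)},
\qquad
\Phi_m(z)=q^z\,\frac{\prod_{h<m}(z-h)}{\prod_{a\ge m}(z-a)} .
\end{equation}
Here $h$ runs over the holes and $a$ over the particles of $\nu$. The $z$-contour encloses the particles $a\ge m$. The $w$-contour encloses the $z$-contour and the holes $h\le m'$.
\end{thm}

Let $\rho_\lambda$ be the indicator of the union of the intervals of length $1/N$ centred at the points $a_i/N$. The boundary of $\lambda$, rotated and scaled by $1/N$, has slope $1-2\rho_\lambda$. To any density $0\le\rho\le1$ equal to $1$ on $(-\infty,-1)$ and to $0$ on $(1,\infty)$ we attach the function
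\begin{equation}\label{F}
F(z)=(z-t)\exp\int\frac{\mathbf 1_{x<t}-\rho(x)}{z-x}\,dx ,\qquad z\in\CC_+ .
\end{equation}
It does not depend on $t\in\RR$, and $\arg F(x+\imi0)=\pi\rho(x)$ almost everywhere. For $\rho_\lambda$ we write $F_\lambda$.

Denote by $\Tr_1,\Tr_2$ the partial traces over $\CC^n$ and $\CC^k$. For large $f\in\CC$, the system
\begin{equation}\label{system}
\alpha=\Bigl(1-\tfrac1N\Tr_2[Q(1\otimes\beta)]\Bigr)^{-1},\qquad
\beta=\Bigl(f+\tfrac1N\Tr_1[Q(\alpha\otimes1)]\Bigr)^{-1}
\end{equation}
for an $n\times n$ matrix $\alpha$ and a $k\times k$ matrix $\beta$ has a unique solution that is a power series in $1/f$. Set
\begin{equation}\label{K}
K_N(f)=f+N^{-2}\Tr[Q(\alpha\otimes\beta)]=f+\sum_{r\ge1}R_{r+1,N}\,f^{-r}.
\end{equation}
We will see that $|R_{r+1,N}|\le4^r$. From now on $Q$ depends on $N\to\infty$, and \emph{we assume that $k/N\to b$ and that each $R_{r+1,N}$ converges}. This always holds along a subsequence. Let $K=\lim K_N$.

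\begin{thm}[Limit shape]\label{thm:shape}
For any sequence of covariances $Q$, the inverse of $K$ near infinity is the function $F$ of some density $\rho$. The scaled boundary of $\lambda\sim\mu_Q$ converges uniformly on $[-1,1]$, in probability, to $\Omega(u)=1+\int_{-1}^u(1-2\rho(t))\,dt$.
\end{thm}

\begin{thm}[Bulk asymptotics]\label{thm:bulk}
Suppose that $\|Q\|\le\theta$ for a fixed $\theta<1$. Then $F$ extends continuously to $\RR$. Put $\mcL=\{t\in\RR:\Im F(t)>0\}$. For every $t\in\mcL$ and all sites $m_0$ with $m_0/N\to t$, the point process $\{a_i-m_0\}$ converges in law to the discrete sine process, with kernel
\[
\frac{\sin(\pi\rho(t)(l-l'))}{\pi(l-l')},\qquad \rho(t)=\frac1\pi\arg F(t).
\]
\end{thm}

No smoothness or independence is assumed here. Some condition on $Q$ is necessary: if $S$ is a deterministic staircase, then $e_S$ is a highest weight vector and $\lambda$ is that staircase, although $\rho=\frac12$ on an interval. Replacing $Q$ by $1-\overline Q$ replaces $\lambda$ by its complement in the rectangle, so the sine limit also holds when $Q\ge1-\theta$.

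For the singular points we take $Q$ diagonal and impose the following condition, for some fixed $\varepsilon>0$.
\begin{enumerate}
\item[(H)] We have $0<b<1$ and $\varepsilon\le p_{ij}\le1-\varepsilon$. For every row $i$ and every $\delta\in(0,1)$, at least $\varepsilon\delta N$ rows $i'$ satisfy $\max_j|p_{ij}-p_{i'j}|\le\delta$. The same holds for columns.
\end{enumerate}
The main example is $p_{ij}=p(i/n,j/k)$, where $[0,1]^2$ is cut by a finite grid into rectangles, $p$ is Lipschitz on each of them, and $p$ is bounded away from $0$ and $1$. For diagonal $Q$, the inverse $F_N$ of $K_N$ extends to $\CC_+$ (Section~\ref{sec:dyson}).

\begin{thm}[Singular points]\label{thm:singular}
Assume \textup{(H)}. Let $t\in\RR\setminus\mcL$ and $f_0=F(t)$, with $(t,f_0)\ne(b-1,0)$. For large $N$, the inverse of $F_N$ at points of $\CC_+$ near $t$ continues holomorphically to a fixed disc around $f_0$. These continuations, again denoted by $K_N$, converge to a function $K$ with $K(f_0)=t$.

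The set $\mcL$ is a finite union of intervals. Each endpoint $t$ is of one of three types:
\begin{enumerate}[\upshape(i)]
\item an \emph{edge}: $b-1<t<b$, $f_0\ne0$ and $K'(f_0)=0\ne K''(f_0)$;
\item a \emph{cusp}, where two intervals touch: $b-1<t<b$, $f_0\ne0$ and $K'(f_0)=K''(f_0)=0>K'''(f_0)$;
\item a \emph{corner}: $t=b$, $f_0=0$, $K'(0)=0<K''(0)$ and $\Omega'(b-)=0$, or the mirror image of this at $t=b-1$.
\end{enumerate}
\end{thm}

In particular, higher-order Airy or Pearcey points, asked about in the third open problem of \cite{BNNS}, do not occur under (H). At an edge or a cusp, let $\mathfrak X$ be the set of particles if $f_0>0$ and the set of holes if $f_0<0$.

\begin{thm}[Edge asymptotics]\label{thm:airy}
Assume \textup{(H)} and let $t$ be an edge. Let $f_N\to f_0$ be the zero of $K_N'$ near $f_0$, and put $t_N=K_N(f_N)$ and $\gamma=(Nf_0^2K''(f_0)/2)^{1/3}\in\RR$. Then $(\mathfrak X-Nt_N)/\gamma$ converges in law to the Airy point process.

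If $t=\sup\mcL$ and $f_0>0$, then $(\lambda_i-Nt_N)/\gamma$, $i=1,2,\dots$, converge jointly to its top points. In particular,
\[
\PP(\lambda_1\le Nt_N+\gamma s)\to F_{\rm GUE}(s).
\]
\end{thm}

Transposing the matrix $(p_{ij})$, or replacing it by $(1-p_{ij})$, gives the corresponding statements for the first column and for the numbers of full rows and full columns.

\begin{thm}[Pearcey asymptotics]\label{thm:pearcey}
Assume \textup{(H)} and let $t$ be a cusp. Let $f_N\to f_0$ be the zero of $K_N''$ near $f_0$, and put $t_N=K_N(f_N)$ and $\gamma=(N|f_0^3K'''(f_0)|/6)^{1/4}$. Suppose that $N|f_0|K_N'(f_N)/\gamma^2\to\tau\in\RR$. Then $(\mathfrak X-Nt_N)/\gamma$ converges in law to the Pearcey process \cite{TW}, with kernel
\[
\iint\frac{\exp(U^4/4-\tau U^2/2+\xi U)}{\exp(W^4/4-\tau W^2/2+\xi'W)}\,\frac{dU\,dW}{(2\pi\imi)^2(W-U)} .
\]
Here $W$ runs up the imaginary axis, and $U$ runs up the rays $\arg U=\pm3\pi/4$ and down the rays $\arg U=\pm\pi/4$.
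\end{thm}

\begin{thm}[Asymptotics near the corner]\label{thm:corner}
Assume \textup{(H)} and let $t=b$ be a corner. Suppose that $K_N'(0)\sqrt{2N/K''(0)}\to s\in\RR$. Then $\{k-\frac12-a_i\}$ converges in law to the discrete Hermite ensemble \cite{BO07} on $\ZZ_{\ge0}$, with kernel
\[
\mcK^{\He}(l,l')=\frac1{\sqrt{2\pi\,l!\,l'!}}\int_{-s}^\infty\He_l(x)\He_{l'}(x)e^{-x^2/2}\,dx .
\]
In particular, $\PP(\lambda_1\le k-\Delta)\to\det[\delta_{ll'}-\mcK^{\He}(l,l')]_{l,l'=0}^{\Delta-1}$.
\end{thm}

This confirms, for the class (H), the expectation in \cite{BNNS} that the discrete Hermite kernel is universal at the corner.

We now describe earlier work and the ideas we borrow. The local limit theorems for skew Howe duality known to us all concern determinantal measures. They cover the Krawtchouk ensemble \cite{J1,GTW,BO07}, the dual Schur measures \cite{Ok,BNNS}, and the symplectic pair with trivial specialization \cite{NNS}.

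Our strategy follows Johansson's treatment of Wigner matrices with a Gaussian component \cite{J2}. Gorin and Petrov \cite{GP} developed a discrete version of it for noncolliding walks. The new point is that every $\omega_Q$ with $\|Q\|<1$ already contains such a component, so no comparison argument is needed. The transition from $\nu$ to $\lambda$ turns out to be a link of the Young bouquet of Borodin and Olshanski \cite{BO13}. Equivalently, $\lambda$ is a level set of a uniform Poissonized tableau of shape $\nu$. The kernel \eqref{kernel} is a fixed-time relative of the kernel of Gorin and Rahman \cite{GR}, whose bulk limit for dilated shapes was found in \cite{BBFM}.

For the limit shape we use Biane's free cumulants \cite{B98,B03} and a sum over maps of the kind in \cite{FS}. To exclude outliers we adapt the method of Haagerup and Thorbj{\o}rnsen \cite{HT} to matrices with fermionic entries. Such matrices were studied by Shlyakhtenko \cite{S97}, who showed in \cite{S26} that strong convergence can fail for them. Our statements hold in probability, not in operator norm. For random matrices, the analogues of Theorems~\ref{thm:singular} and~\ref{thm:pearcey} are in \cite{AEK,EKS}.

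Section~\ref{sec:loss} proves Theorem~\ref{thm:kernel}. Section~\ref{sec:fermions} proves Theorems~\ref{thm:shape} and~\ref{thm:singular} and shows that frozen regions contain no outliers. The four local limits are derived in Section~\ref{sec:asymptotics}. Sections~\ref{sec:examples} and~\ref{sec:conclusion} contain examples and open problems.

\section{Skew Howe duality and particle loss}\label{sec:loss}

Let $d_\lambda$ and $d_{\nu/\lambda}$ denote numbers of standard tableaux, and let $x^{\underline r}=x(x-1)\cdots(x-r+1)$. View $\bigwedge^rV$ inside $V^{\otimes r}=(\CC^n)^{\otimes r}\otimes(\CC^k)^{\otimes r}$, and let $\CC[S_r]$ act on the factors $\CC^n$. By Schur--Weyl duality, $\Pi_\lambda$ is the restriction of the central idempotent $\pi_\lambda$.

The diagonal action of $S_r$ on $\bigwedge^rV$ is by the sign. Hence the compression of $x\in\CC[S_r]$ to $\bigwedge^rV$ does not change when $x$ is averaged over conjugation. For any operator $\varrho$ on $\bigwedge^rV$ this gives
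\begin{equation}\label{central}
\Tr(\varrho\,x)=\sum_{\nu\vdash r}\Tr(\varrho\,\Pi_\nu)\,\frac{\chi^\nu(x)}{d_\nu}.
\end{equation}
Let $\Tr_{r\to s}$ be the partial trace over the last $r-s$ copies of $V$. For $|S|=r$,
\begin{equation}\label{partial}
\binom rs\Tr_{r\to s}|e_S\rangle\langle e_S|=\sum_{S'\subseteq S,\ |S'|=s}|e_{S'}\rangle\langle e_{S'}| .
\end{equation}

Let $\omega$ be a state whose density matrix has diagonal blocks $\varrho_r$ on $\bigwedge^rV$. Define $\mathcal T_\theta\omega$ to be the state with blocks $\sum_r\binom rs\theta^sq^{r-s}\Tr_{r\to s}\varrho_r$. It describes the loss of each fermion with probability $q$.

\begin{prop}\label{prop:loss}
We have $\mathcal T_\theta\omega_Q=\omega_{\theta Q}$. For every state $\omega$,
\begin{equation}\label{link}
(\mathcal T_\theta\omega)(\Pi_\lambda)=\sum_\nu\omega(\Pi_\nu)\binom{|\nu|}{|\lambda|}\theta^{|\lambda|}q^{|\nu|-|\lambda|}\,\frac{d_\lambda d_{\nu/\lambda}}{d_\nu}.
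\end{equation}
\end{prop}

\begin{proof}
By \eqref{partial}, $\mathcal T_\theta$ keeps each element of $S$ independently with probability $\theta$. This is the first claim. For the second, apply \eqref{central} to $\pi_\lambda\in\CC[S_{|\lambda|}]\subseteq\CC[S_r]$. The branching rule gives $\chi^\nu(\pi_\lambda)=d_\lambda d_{\nu/\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Since $\omega_Q=\mathcal T_\theta\omega_{Q/\theta}$, formula \eqref{link} defines the coupling. Put $A_i=\nu_i+n-i$ and $B_i=\lambda_i+n-i$ for $i\le n$. We have
\[
\frac{d_\lambda}{|\lambda|!}=\frac{\prod_{i<j}(B_i-B_j)}{\prod_iB_i!},\qquad
\frac{d_{\nu/\lambda}}{|\nu/\lambda|!}=\det\Bigl[\frac1{(A_i-B_j)!}\Bigr].
\]
So the conditional law of $\lambda$ is proportional to $\prod_{i<j}(B_i-B_j)\det[\varphi_i(B_j)]$, where $\varphi_i(B)=\binom{A_i}B\theta^Bq^{A_i-B}$. This is a biorthogonal ensemble \cite{Bo}. Its kernel is $\sum_i\varphi_i(B)P_i(B')$, where $P_1,\dots,P_n$ are the polynomials of degree less than $n$ dual to the $\varphi_i$.

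The operator $g\mapsto\sum_B\binom AB\theta^B(1-\theta)^{A-B}g(B)$ sends $B^{\underline r}$ to $\theta^rA^{\underline r}$. Its inverse on polynomials is therefore the same operator with parameter $1/\theta$. Put $\mathsf A(w)=\prod_j(w-A_j)$, and apply this inverse to the Lagrange polynomial $\mathsf A(w)/((w-A_i)\mathsf A'(A_i))$. Writing the sum as a sum of residues, we get
\[
P_i(B')=\Bigl(\frac q\theta\Bigr)^{B'}\frac{B'!}{2\pi\imi}\oint\frac{q^{-w}\,\mathsf A(w)\,dw}{w^{\underline{B'+1}}\,(w-A_i)\,\mathsf A'(A_i)}
\]
over a large circle. Remove the factor $(\theta/q)^{B-B'}B'!/B!$, which does not affect minors. The sum over $i$ is then the sum of the residues of $q^zz^{\underline B}/(\mathsf A(z)(w-z))$ at the points $z=A_i$. After the shift by $n-\frac12$, the function $q^zz^{\underline B}/\mathsf A(z)$ is a constant multiple of $\Phi_m$. This proves \eqref{kernel} for sites greater than $-n$. The formula does not involve $n$, so it holds for all sites.
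\end{proof}

\section{Fermionic representation of the limit shape}\label{sec:fermions}

We use the following facts of Kerov \cite{Ke}. The function $1/F_\lambda$ is the Cauchy transform of the \emph{transition measure}. This measure puts mass $\kappa_\lambda(x)=d_{\lambda+\square}/((|\lambda|+1)d_\lambda)$ at $x/N$, where $x$ is the content of an addable box $\square$. For every density $\rho$, both $1/F$ and $z-F(z)$ are Cauchy transforms of positive measures on $[-1,1]$. Weak convergence of transition measures is equivalent to uniform convergence of boundaries.

\subsection{Concentration}

Let $c_x^*,c_x$ be the creation and annihilation operators. Put $|A|^2=A^*A$ and $\Var A=\omega_Q(|A-\omega_Q(A)|^2)$.

\begin{lemma}\label{lem:poincare}
For every operator $A$ on $\bigwedge V$,
\[
\Var A\le\sum_x\omega_Q\bigl(|[c_x,A]|^2+|[c_x^*,A]|^2\bigr).
\]
If a function $g(\lambda)$ changes by at most $\delta$ when a box is added, then $\Var g\le nk\delta^2$.
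\end{lemma}

\begin{proof}
Put $y(S)=\langle e_S,Ae_S\rangle$, so that $\Var A=\EV[\|Ae_S\|^2-|y(S)|^2]+\Var y$. Let $b_x=c_x^*$ for $x\in S$ and $b_x=c_x$ otherwise. Then $b_xe_S=0$ and $\sum_xb_x^*b_x\ge1-|e_S\rangle\langle e_S|$. Hence
\[
\|Ae_S\|^2-|y(S)|^2\le\sum_x\|[b_x,A]e_S\|^2 .
\]
Also $y(S\triangle\{x\})-y(S)=\langle b_x^*e_S,[A,b_x^*]e_S\rangle$. The Efron--Stein inequality gives $\Var y\le\EV\sum_x\|[b_x^*,A]e_S\|^2$, which proves the first claim.

Now take $A=\sum g(\lambda)\Pi_\lambda$. The operator $\sum_x|[c_x,A]|^2$ does not depend on the orthonormal basis. So it commutes with $U(n)\times U(k)$ and equals its block-diagonal part. By Pieri's rule $c_x$ removes one box, so this part is at most $\delta^2\sum_xc_x^*c_x$. Likewise $\sum_x|[c_x^*,A]|^2\le\delta^2\sum_xc_xc_x^*$. The two bounds add up to $nk\delta^2$.
\end{proof}

\subsection{General covariances}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
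Let $\sigma=(1\,2\cdots r)$, and let $\Ch_r(\lambda)=|\lambda|^{\underline r}\chi^\lambda(\sigma)/d_\lambda$, which is zero for $|\lambda|<r$. The operator $\EV\sum_{S'\subseteq S,\,|S'|=r}|e_{S'}\rangle\langle e_{S'}|$ is the restriction of $Q^{\otimes r}$ to $\bigwedge^rV$. So \eqref{central} and \eqref{partial} give
\begin{equation}\label{maps}
\EV\Ch_r(\lambda)=\sum_{\pi\in S_r}\operatorname{sgn}(\pi)\Tr\bigl[Q^{\otimes r}(\sigma\pi\otimes\pi)\bigr].
\end{equation}
Regard $1,\dots,r$ as the edges of a connected bipartite map. Its white vertices are the cycles of $\sigma\pi$, and its black vertices are the cycles of $\pi$. The trace is a contraction of one copy of $Q$ per edge.

At a leaf we take a partial trace. This multiplies the operator norm by at most $N$, and the result can be multiplied into a neighbouring edge. If the map is a tree, we end with a single edge, and the trace is at most $N^{r+1}$ in modulus. Otherwise we end with $r'$ edges and no leaves, carrying operators whose norms have product at most $N^{r-r'}$. Every index now occurs in two different tensors. By the Cauchy--Schwarz inequality, the contraction is at most the product of their Hilbert--Schmidt norms, hence at most $N^r$.

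The tree terms correspond to the plane bicoloured trees with $r$ edges and a root edge, of which there are at most $4^r$. A black vertex of degree $d$ contributes the sign $(-1)^{d-1}$. Expanding the two inverses in \eqref{system} as geometric series produces exactly this sum, with $\alpha$ and $\beta$ generating the subtrees at the two ends of an edge. Therefore
\[
N^{-r-1}\,\EV\Ch_r=R_{r+1,N}+O(1/N).
\]

Let $R_j(\lambda)$ be the free cumulants of the transition measure, so that $F_\lambda^{-1}(f)=f+\sum_rR_{r+1}(\lambda)f^{-r}$. By \cite{B98,B03}, $N^{-r-1}\Ch_r(\lambda)=R_{r+1}(\lambda)+O(N^{-2})$ uniformly over $\lambda\subseteq k^n$. Adding a box of content $x$ multiplies $F_\lambda(z)$ by $1-(Nz-x)^{-2}$, and so changes $R_{r+1}(\lambda)$ by $O(N^{-2})$. Lemma~\ref{lem:poincare} gives $\Var R_{r+1}(\lambda)=O(N^{-2})$. Thus all free cumulants converge in probability to the coefficients of $K$, and Kerov's results finish the proof.
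\end{proof}

The sum over trees has two further consequences. First, exchanging the factors $\CC^n$ and $\CC^k$ transposes $\lambda$ and replaces $K_N(f)$ by $-K_N(-f)$. Second, $R_{r+1,N}$ is homogeneous of degree $r$ in $Q$.

Suppose that $\|Q\|\le\theta<1$, and mark with a tilde the objects attached to $Q/\theta$. Homogeneity gives $\widetilde K(f/\theta)=K(f)+qf/\theta$. By analytic continuation from infinity,
\begin{equation}\label{subordination}
\widetilde F\bigl(z+\tfrac q\theta F(z)\bigr)=\tfrac1\theta F(z),\qquad z\in\CC_+ .
\end{equation}
So $z+\frac q\theta F(z)$ is a right inverse of $z-q\widetilde F(z)=\theta z+q\int\frac{d\varsigma(x)}{z-x}$, where $\varsigma$ is a finite positive measure. Up to scaling, it is the subordination function for the free convolution of $\varsigma$ with a semicircle law. Biane \cite{B97} proved that this function extends continuously to $\overline{\CC_+}$. Hence so does $F$.

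\subsection{The Dyson equation}\label{sec:dyson}

For the rest of Section~\ref{sec:fermions}, $Q$ is diagonal. We write
\[
(P\beta)_i=\frac1N\sum_jp_{ij}\beta_j,\qquad(P^\T\alpha)_j=\frac1N\sum_ip_{ij}\alpha_i,\qquad\av\alpha=\frac1N\sum_i\alpha_i,\qquad\|\alpha\|_2^2=\av{|\alpha|^2},
\]
and we use the same notation for averages over $j$. Let $u,v$ range over the disjoint union of the rows and the columns. Put $s_{ij}=p_{ij}/N$ and $s_{ji}=(1-p_{ij})/N$, and $s_{uv}=0$ if $u,v$ are of the same kind.

By \cite[Theorem~2.1]{HRS}, for each $(\zeta_u)\in\CC_+^N$ the system
\begin{equation}\label{qve}
-1/\mathsf m_u=\zeta_u+\sum_vs_{uv}\mathsf m_v
\end{equation}
has exactly one solution in $\CC_+^N$. It is the expected resolvent of an operator-valued semicircular element of norm at most $2$. By the resolvent identity, it is $\eta^{-2}$-Lipschitz in the supremum norm on the set where all $\Im\zeta_u\ge\eta$. When all $\zeta_u$ equal $\zeta$, we have $\mathsf m_u=\int(x-\zeta)^{-1}d\mu_u(x)$ with a symmetric probability measure $\mu_u$ on $[-2,2]$.

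Put $w=\zeta^2=z+n/N$ and
\[
\alpha_i=-\zeta\mathsf m_i=\int\frac{w\,d\mu_i(x)}{w-x^2},\qquad
\beta_j=-\frac{\mathsf m_j}\zeta=\int\frac{d\mu_j(x)}{w-x^2},\qquad
F_N(z)=w-\av\alpha .
\]
For $z\in\CC_+$ we have $\Im\alpha_i\le0$, $\Im\beta_j<0$ and $\Im F_N\ge\Im z$. With $f=F_N(z)$, equation \eqref{qve} becomes
\begin{equation}\label{dyson}
\frac1\alpha=1-P\beta,\qquad\frac1\beta=f+P^\T\alpha .
\end{equation}
Multiplying by $\alpha$ and $\beta$ respectively, and averaging, we obtain
\begin{equation}\label{dysonK}
z=f+\av{\alpha\,P\beta}=\frac kN+f\,(1-\av\beta).
\end{equation}
These are \eqref{system} and \eqref{K}, so $F_N$ inverts $K_N$ near infinity. Consequently $F_N\to F$ locally uniformly on $\CC_+$, and \eqref{subordination} holds for $F_N$ and $\widetilde F_N$. Define
\[
Y_N(z)=\frac{z-k/N}{F_N(z)}=1-\av\beta,\qquad Y_\lambda(z)=\frac{z-k/N}{F_\lambda(z)} .
\]

\begin{prop}\label{prop:dyson}
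For non-real $z$ in a bounded set, $\eta=|\Im z|$, and arbitrary $p_{ij}\in[0,1]$,
\[
|\EV Y_\lambda(z)-Y_N(z)|\le C\eta^{-C}N^{-3/2},\qquad\Var Y_\lambda(z)\le C\eta^{-C}N^{-2}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a matrix of fermions.} Let $X$ be the $k\times n$ matrix with operator entries $X_{ji}=c_{ij}/\sqrt N$. Then $N(XX^*)_{jl}=n\delta_{jl}-E_{lj}$, where $E_{lj}=\sum_ic_{il}^*c_{ij}$ are the generators of $\mathfrak{gl}_k$.

The split Casimir operator $\sum E_{lj}\otimes e_{jl}$ acts on each summand $V_{GL_k}((\lambda+\square)')$ of $V_{GL_k}(\lambda')\otimes\CC^k$ by the content $-x$ of the new box, where $x$ is the content of $\square$ in $\lambda+\square$. So $XX^*$ acts there by $(n+x)/N\in[0,1]$, and $\|X\|\le1$. By the hook-content formula, the projection onto this summand has partial trace $(k-x)\kappa_\lambda(x)$ over $\CC^k$. Hence, as operators on $\bigwedge V$,
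\begin{equation}\label{trace}
Y_\lambda(z)=1-\frac1N\sum_x\frac{(k-x)\kappa_\lambda(x)}{z-x/N}=1-\frac1N\sum_j\bigl[(w-XX^*)^{-1}\bigr]_{jj}.
\end{equation}
Put
\[
H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad G=(H-\zeta)^{-1},
\]
where $\zeta^2=w$ and $\Im\zeta>0$. Note that $\Im\zeta\ge c\eta$. Formula \eqref{trace} reads $Y_\lambda=1+(N\zeta)^{-1}\sum_jG_{jj}$.

Let $\sharp$ be the parity automorphism. For $u,v$ of different kinds, put $D_{uv}A=H_{uv}A-A^\sharp H_{uv}$. This operation satisfies $D(AB)=(DA)B+A^\sharp DB$, and $D_{uv}H=e_{vu}/N$. Therefore
\begin{equation}\label{derivative}
D_{uv}G_{u'v'}=-\tfrac1NG^\sharp_{u'v}G_{uv'} .
\end{equation}
The entries of $G$ are even in the diagonal blocks and odd in the off-diagonal blocks.

\emph{Step 2: the transpose of $G$.} Let $G^\T$ be the matrix with entries $(G^\T)_{uv}=G_{vu}$. Transposition does not preserve the norm of a matrix with noncommuting entries, but we claim that
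\begin{equation}\label{transpose}
\|G^\T\|\le C\eta^{-2}.
\end{equation}
The matrix $X^\T$ is the matrix $X$ with the roles of $n$ and $k$ exchanged, so $\|H^\T\|\le1$.

Let $\mathcal C$ act on the summand $\lambda$ by $N^{-1}\sum_{\square\in\lambda}(n+\operatorname{content}\square)$. The map $X^*\colon\bigwedge V\otimes\CC^k\to\bigwedge V\otimes\CC^n$ is $GL_k$-equivariant. So it sends the summand labelled by $\lambda$ and $\square$ in Step~1 into the range of $\Pi_{\lambda+\square}$. It follows that
\[
X^*e^{\imi yXX^*}=e^{\imi y\mathcal C}X^*e^{-\imi y\mathcal C},\qquad y\in\RR .
\]
The off-diagonal block $X^*(XX^*-w)^{-1}$ of $G$ is an integral of these matrices over a half-line, against a weight of modulus $e^{-\eta|y|}$. Entrywise unitary conjugation commutes with transposition. So the transpose of this block has norm at most $1/\eta$. The other off-diagonal block is treated by taking adjoints.

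Now let $u,u'$ be of the same kind. In the identity $\delta_{uu'}+\zeta G_{uu'}=\sum_vG_{uv}H_{vu'}$, move $H_{vu'}$ to the left using \eqref{derivative}. This gives
\[
G_{uu'}\Bigl(\zeta+\frac1N\sum_vG_{vv}\Bigr)=-\delta_{uu'}-\sum_vH_{vu'}G_{uv},
\]
where $v$ runs over the other kind. The last sum is an entry of the product of $H^\T$ with an off-diagonal block of $G^\T$. The bracket has imaginary part at least $\Im\zeta$. This proves \eqref{transpose}.

\emph{Step 3: variances.} Let $A=\sum_yt_yG_{yy}$ with scalars $t_y$. It is even, so its commutators with the $c_{ij}$ and $c_{ij}^*$ are the operators $\sqrt ND_{uv}A$. For a unit vector $\xi$, \eqref{derivative} gives
\[
N\sum_{u,v}\|D_{uv}A\,\xi\|^2\le\frac1N\sum_{u,v}\Bigl\|\sum_yG^\sharp_{yv}\,t_yG_{uy}\xi\Bigr\|^2
\le\frac{\|G^\T\|^2}N\sum_{u,y}|t_y|^2\|G_{uy}\xi\|^2\le\frac{\|G^\T\|^2\|G\|^2}N\sum_y|t_y|^2 .
\]
By Lemma~\ref{lem:poincare}, $\Var A\le C\eta^{-6}N^{-1}\sum_y|t_y|^2$. The same bound holds for $A^*$. Since $|\zeta|^2\ge\eta$, this proves the second claim of the proposition.

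\emph{Step 4: expectations.} The density matrix of $\omega_Q$ satisfies $p_{ij}\varrho\,c_{ij}=(1-p_{ij})c_{ij}\varrho$. Hence $\omega_Q(H_{uv}A)=Ns_{uv}\,\omega_Q(D_{uv}A)$ for odd $A$. Put $g_u=\omega_Q(G_{uu})$. Then
\[
1+\zeta g_u=\sum_v\omega_Q(H_{uv}G_{vu})=-\omega_Q\Bigl(\sum_vs_{uv}G_{vv}\cdot G_{uu}\Bigr)=-g_u\sum_vs_{uv}g_v+\delta_u .
\]
By Step~3, the two factors have variances $O(\eta^{-6}N^{-2})$ and $O(\eta^{-6}N^{-1})$. So $|\delta_u|\le C\eta^{-6}N^{-3/2}$.

We have $\Im g_u\ge\Im\zeta/(1+|\zeta|)^2$, and $g$ solves \eqref{qve} with $\zeta_u=\zeta-\delta_u/g_u$. If $N^{-3/2}\le c\eta^8$ with $c$ small, then $\Im\zeta_u\ge\frac12\Im\zeta$. Uniqueness and the Lipschitz bound give $|g_u-\mathsf m_u|\le C\eta^{-9}N^{-3/2}$. For smaller $\eta$ the first claim follows from the trivial bound $|Y_\lambda-Y_N|\le2/\eta$.
\end{proof}

\subsection{Singular points of the limit shape}

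In this subsection we assume (H) and take $\theta=1-\varepsilon$.

\begin{lemma}\label{lem:bound}
Let $z\in\CC_+$ and $f=F_N(z)$ satisfy $|f|\le1/\delta$ and $|f|+|z+n/N|\ge\delta$. Then all $|\alpha_i|$ and $|\beta_j|$ lie in $[1/C,C]$, and all $|\Im\alpha_i|$ and $|\Im\beta_j|$ are at most $C\Im f$. The constant $C$ depends only on $\varepsilon$ and $\delta$.
\end{lemma}

\begin{proof}
Take imaginary parts in \eqref{dyson}:
\begin{equation}\label{imag}
|\Im\alpha_i|=|\alpha_i|^2\,(P|\Im\beta|)_i,\qquad|\Im\beta_j|=|\beta_j|^2\bigl(\Im f-(P^\T|\Im\alpha|)_j\bigr).
\end{equation}
Since $\Im f=\Im z+\av{|\Im\alpha|}$, the right-hand sides are at least $\varepsilon|\alpha_i|^2\av{|\Im\beta|}$ and $\varepsilon|\beta_j|^2\av{|\Im\alpha|}$. Averaging and multiplying gives $\|\alpha\|_2\|\beta\|_2\le1/\varepsilon$.

If $\|\beta\|_2\le\frac12$, then $|\alpha_i|\le2$ by \eqref{dyson}. So in all cases $\|\alpha\|_2\le2/\varepsilon$. If $\|\alpha\|_2\ge\delta/4$, then $\|\beta\|_2\le4/(\varepsilon\delta)$. Otherwise $|z+n/N-f|=|\av\alpha|\le\delta/4$, so $|f|\ge3\delta/8$ and $|1/\beta_j|\ge\delta/8$. Thus both $\ell^2$ norms are bounded.

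Suppose that $|\alpha_i|=M>1$. By (H) and \eqref{dyson}, at least $\varepsilon N/M$ rows satisfy $|1/\alpha_{i'}|\le(1+\|\beta\|_2)/M$. Hence $\|\alpha\|_2^2\ge\varepsilon M/(1+\|\beta\|_2)^2$, which bounds $M$. The same argument applies to $\beta$. The lower bounds now follow from \eqref{dyson}, and the bounds on the imaginary parts from \eqref{imag}.
\end{proof}

\begin{lemma}\label{lem:continue}
Let $t$ and $f_0$ be as in Theorem~\ref{thm:singular}. The first assertion of that theorem holds, $K_N$ is real on the real axis, and $K'(f_0)\ge0$. Put
\[
Z_N(f)=K_N(f)+\frac q\theta f,\qquad z_c=t+\frac q\theta f_0 .
\]
Then $\widetilde F_N$ continues holomorphically to a fixed disc around $z_c$, is real on the real axis, and converges uniformly there. It satisfies $\widetilde F_N(Z_N(f))=f/\theta$.
\end{lemma}

\begin{proof}
Consider the map $(\alpha,\beta)\mapsto(1/\alpha-1+P\beta,\ 1/\beta-f-P^\T\alpha)$. Its derivative is
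\[
-\begin{pmatrix}\alpha^{-2}&0\\0&\beta^{-2}\end{pmatrix}+\begin{pmatrix}0&P\\-P^\T&0\end{pmatrix}.
\]
Suppose that $\alpha,\beta$ are real, with entries of modulus in $[1/C,C]$. Then the derivative is the sum of a negative definite and an antisymmetric operator, so its inverse has $\ell^2$ norm at most $C^2$. The operators $P$ and $P^\T$ map $\ell^2$ to $\ell^\infty$ with norm at most $1$, so the inverse is also bounded on $\ell^\infty$. The second derivatives are bounded on $\ell^\infty$ as well. Thus the implicit function theorem applies at such points with radii independent of $N$.

Take $z=t+\imi\eta$ with a small fixed $\eta$. For large $N$, the value $F_N(z)$ is as close to $f_0$ as we wish. By Lemma~\ref{lem:bound}, the real parts of $\alpha(z),\beta(z)$ solve \eqref{dyson} at $f=f_0$ up to a small error. We obtain a bounded holomorphic solution $(\alpha(f),\beta(f))$ on a fixed disc around $f_0$. By local uniqueness, it is real for real $f$, and it agrees with the original solution for $f$ near $F_N(z)$.

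Define $K_N(f)$ by \eqref{dysonK}. Then $K_N\circ F_N=\mathrm{id}$ near $z$. By continuation, this holds for large $N$ on each compact subset of a small upper half-disc centred at $t$. Every limit point $K$ of $(K_N)$ satisfies $K\circ F=\mathrm{id}$ on that half-disc. So the limit is unique and $K(f_0)=t$. Moreover
\[
K'(f_0)=\lim_{y\downarrow0}\frac y{\Im F(t+\imi y)}\ge0 .
\]

Since $\lim Z_N'(f_0)\ge q/\theta$, the maps $Z_N$ are univalent on a fixed smaller disc, and their images contain a fixed disc around $z_c$. By \eqref{subordination}, $\theta^{-1}Z_N^{-1}$ agrees with $\widetilde F_N$ on an open subset of $\CC_+$. It is the required continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
If $K'(f_0)>0$, then $F$ is holomorphic and real near $t$, so $t\notin\overline\mcL$.

Suppose that $K'(f_0)=K''(f_0)=0$. Near $z_c$ we have $z-q\widetilde F(z)=K(\theta\widetilde F(z))$. The third derivative of the left-hand side at $z_c$ is $-6q\int(z_c-x)^{-4}d\varsigma(x)$. This is negative, because the limit shape is not empty and so $\varsigma\ne0$. As $\widetilde F'(z_c)>0$, we get $K'''(f_0)<0$.

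So if $K'(f_0)=0$, then $K-t$ vanishes at $f_0$ to order two or three. For order two, $F$ is non-real on exactly one side of $t$. For order three, the only branch of $K^{-1}$ that maps $\CC_+$ into $\CC_+$ has values near the sector $\pi/3<\arg(f-f_0)<2\pi/3$. Then $F$ is non-real on both sides of $t$.

It remains to examine the corners. If $f_0=0$, then $t=K(0)=b$ by \eqref{dysonK}. Let $t=b$, so that $f_0\ge0$. Differentiating \eqref{dyson} at real $f$ gives
\[
\frac d{df}\av\beta=-\bigl\langle(\beta^{-2}+P^\T\alpha^2P)^{-1}\mathbf 1\bigr\rangle\le-c<0,
\]
because the operator in brackets is positive definite and bounded. If $f_0>0$, then \eqref{dysonK} gives $\av\beta\to1$ at $f_0$, and hence $K'(f_0)\ge cf_0>0$. So $b$ is not an edge or a cusp. If $f_0=0$, then $K''(0)\ge2c$. If in addition $K'(0)=0$, then $F(x)\sim\imi\sqrt{2(b-x)/K''(0)}$ as $x\uparrow b$. Thus $\rho(x)\to\frac12$ and $\Omega'(b-)=0$.

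The point $b-1$ is handled by transposition. The boundary points of the bounded set $\mcL$ are therefore isolated, so there are finitely many of them.
\end{proof}

\subsection{Frozen regions}

The next lemma holds for any diagonal $Q$. We will apply it to $Q/\theta$.

\begin{lemma}\label{lem:frozen}
Suppose that the $F_N$ continue holomorphically to a disc centred at $z_0\in\RR$, are real on the real axis, and converge uniformly there. There is a smaller concentric disc $\mathcal D$ such that the following hold with probability tending to $1$.
\begin{enumerate}[\upshape(a)]
\item If $z_0=b$ and $F_N(k/N)=0$, then all sites $m<k$ in $N\mathcal D$ are particles, and $|Y_\lambda-Y_N|\le N^{-9/10}$ on $\mathcal D$.
\item If $z_0>b-1$ and $F(z_0)>0$, then all sites in $N\mathcal D$ are holes, and $|F_\lambda-F_N|\le N^{-9/10}$ on $\mathcal D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the conclusion of (a), with the exponent $-19/20$, under the following weaker assumption: the $Y_N$ continue holomorphically near $z_0$ and converge uniformly to a function $Y$ with $Y(z_0)>0$. This covers (a), since there $Y(b)=1/F'(b)>0$. It also covers (b), since for the transposed model the value of $Y_N$ at $-z$ is $(z+n/N)/F_N(z)$.

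The functions $1-Y_\lambda$ and $1-Y_N$ are Cauchy transforms of positive measures $\mathfrak m_\lambda$ and $\mathfrak m_N$ on $[-1,4]$. The measure $\mathfrak m_N$ vanishes on an interval $I$ around $z_0$, and we may assume that $Y\ge c>0$ on $I$.

Let $\varphi$ be smooth and supported in a fixed interval. The Helffer--Sj\"ostrand formula bounds the integral of $\varphi$ against a signed measure with Cauchy transform $r$ by $C_M\|\varphi\|_{C^{M+1}}\int_{\mathcal B}|\Im z|^M|r(z)|\,d^2z$. Here $\mathcal B$ is a fixed bounded set and $M$ is arbitrary. For large $M$, Proposition~\ref{prop:dyson} gives
\begin{equation}\label{HS}
\EV\int\varphi\,d(\mathfrak m_\lambda-\mathfrak m_N)=O(N^{-3/2}),\qquad
\EV\sup_{\|\varphi\|_{C^{M+1}}\le1}\Bigl|\int\varphi\,d(\mathfrak m_\lambda-\mathfrak m_N)\Bigr|=O(N^{-1}).
\end{equation}
Fix $0\le\varphi\le1$ supported in $I$ and equal to $1$ near $z_0$. With probability tending to $1$, we have $\int\varphi\,d\mathfrak m_\lambda\le N^{-5/4}$.

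Let $m$ be a site with $m/N$ close to $z_0$. The atoms of $\mathfrak m_\lambda$ are at distance at least $1/(2N)$ from $m/N$. So $\varphi\,\mathfrak m_\lambda$ contributes at most $2N^{-1/4}$ to $Y_\lambda(m/N)$. By \eqref{HS}, the remaining part of $Y_\lambda(m/N)$ equals $Y(m/N)+o(1)$, uniformly in $m$. Hence $Y_\lambda(m/N)>0$. For $m<k$ this says that $F_\lambda(m/N)<0$, that is, $m$ is a particle.

On this event $\lambda$ has no addable box of content $x<k$ with $x/N$ near $z_0$. By \eqref{trace}, $\mathfrak m_\lambda$ vanishes near $z_0$. The bound on $Y_\lambda-Y_N$ now follows from the second estimate in \eqref{HS}, applied to $(z-x)^{-1}$ multiplied by a smooth cutoff.
\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

We condition on the diagram $\nu$ of Theorem~\ref{thm:kernel}. Apply Theorem~\ref{thm:shape} and Lemma~\ref{lem:frozen} to $Q/\theta$. They give sets of diagrams of probability tending to $1$, along which $F_\nu\to\widetilde F$ and the conclusions of the lemma that we need hold. It suffices to prove each limit theorem for a deterministic sequence $\nu$ taken from these sets. We use the standard fact that locally uniform convergence of rescaled kernels, up to conjugation, implies convergence in law of the point processes.

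\subsection{Integration contours}

Let $m_0/N\to t$. Then $\Phi_{m_0}(Nz)$ is a constant multiple of $e^{NS_N(z)}$, where
\[
S_N(z)=z\log q+\frac1N\sum_{h<m_0}\log\Bigl(z-\frac hN\Bigr)-\frac1N\sum_{a\ge m_0}\log\Bigl(z-\frac aN\Bigr).
\]
On $\CC_+$ these functions converge to
\[
S(z)=z\log q+\int(\mathbf 1_{x<t}-\widetilde\rho(x))\log(z-x)\,dx,\qquad S'(z)=\log\frac{q\widetilde F(z)}{z-t},
\]
where the second formula comes from \eqref{F}. The function $\Re S$ is continuous on $\CC$. The other sites enter through the relation
\begin{equation}\label{step}
\Phi_{m+1}(z)=(z-m)\Phi_m(z).
\end{equation}

Put $z_c=t+\frac q\theta F(t)$. By \eqref{subordination} and Lemma~\ref{lem:continue}, $S'(z_c)=0$ in each of the following two cases.
\begin{enumerate}[(A)]
\item $t\in\mcL$, so that $z_c\in\CC_+$.
\item $t$ is an edge or a cusp with $f_0>0$. Then $z_c>t$ and $S''(z_c)=0$. By Lemma~\ref{lem:frozen}(b), $\nu$ has no particles near $Nz_c$.
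\end{enumerate}

\begin{lemma}\label{lem:contours}
In both cases there are closed contours $\Gamma$ and $\Sigma$, symmetric about $\RR$, avoiding $t$ and meeting only at $z_c$ and $\bar z_c$. Away from these points,
\[
\Re S|_\Gamma<\Re S(z_c)<\Re S|_\Sigma .
\]
The contour $\Gamma$ crosses $\RR$ at a point left of $t$ and at a point right of $1$. The contour $\Sigma$ crosses $\RR$ at a point right of $t$ and at a point left of $-1$.

In case \textup{(A)} the contours cross transversally at $z_c$. The number $\Re(S''(z_c)v^2)$ is negative for $v$ tangent to $\Gamma$ and positive for $v$ tangent to $\Sigma$.

In case \textup{(B)}, $\Gamma$ consists of a loop $\Gamma_{\rm in}$ inside $\Sigma$ and a loop $\Gamma_{\rm out}$ outside $\Sigma$. The contours $\Gamma_{\rm out}$, $\Sigma$ and $\Gamma_{\rm in}$ leave $z_c$ at angles $\pm\pi/6$, $\pm\pi/2$ and $\pm5\pi/6$ respectively.
\end{lemma}

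\begin{proof}
The function $\mathbf 1_{x<t}-\widetilde\rho(x)$ has the sign of $t-x$. Therefore
\[
(z-t)S'(z)=(z-t)\log q+\mathrm{const}+\int\frac{d\mu(x)}{x-z},\qquad d\mu=|x-t|\,|\mathbf 1_{x<t}-\widetilde\rho(x)|\,dx .
\]
The left-hand side vanishes at $z_c$ and $\bar z_c$, counted with multiplicity. Taking the second divided difference gives
\[
S'(z)=\Psi'(z)\,g(z),\qquad\Psi'(z)=\frac{(z-z_c)(z-\bar z_c)}{z-t},\qquad g(z)=\int\frac{d\mu(x)}{|x-z_c|^2(x-z)} .
\]
Here $\mu\ne0$, since $\log q\ne0$, and so $\Im g>0$ on $\CC_+$. Along a level curve of $\Re\Psi$ in $\CC_+$ we have $d\Re S=-\Im g\;d\Im\Psi$. Thus $\Re S$ strictly decreases whenever $\Im\Psi$ increases.

It remains to describe the level set of $\Re\Psi$ through $z_c$. With $\zeta=z-t$ and $\zeta_c=z_c-t$, we may take
\[
\Psi=\zeta^2/2-2\zeta\Re\zeta_c+|\zeta_c|^2\log\zeta .
\]
On each of the two real half-lines starting at $t$, $\Re\Psi$ increases strictly from $-\infty$ to $+\infty$. So the level set meets each of them exactly once. It has two unbounded ends in $\CC_+$, in the directions $\pi/4$ and $3\pi/4$. It contains no closed loop in $\CC_+$, by the maximum principle, and $\Psi$ has no critical point in $\CC_+$ other than $z_c$.

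In case (A), four arcs leave $z_c$. In cyclic order, they end on $(t,\infty)$, at $e^{\imi\pi/4}\infty$, at $e^{3\imi\pi/4}\infty$ and on $(-\infty,t)$. The function $\Im\Psi$ increases along the second and the fourth, which form $\Gamma$. It decreases along the other two, which form $\Sigma$. The statement on $S''$ follows from $S''(z_c)=\Psi''(z_c)g(z_c)$.

In case (B), $\Psi-\Psi(z_c)\sim(z-z_c)^3/(3\zeta_c)$. Three arcs enter $\CC_+$, at angles $\pi/6$, $\pi/2$ and $5\pi/6$. They end at $e^{\imi\pi/4}\infty$, at $e^{3\imi\pi/4}\infty$ and on $(-\infty,t)$ respectively. The function $\Im\Psi$ increases along the first and the third and decreases along the second.

Reflect the arcs in $\RR$, and close the unbounded ones by vertical segments at $\Re z=\pm M$. On these segments $\Re S=\pm M\log q+O(\log M)$, so the inequalities hold there for large $M$.
\end{proof}

Outside any fixed neighbourhood of $\{z_c,\bar z_c\}$, there is $c>0$ such that for large $N$
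\begin{equation}\label{margin}
\Re S_N\le\Re S(z_c)-c\ \text{ on }\Gamma,\qquad\Re S_N\ge\Re S(z_c)+c\ \text{ on }\Sigma .
\end{equation}
Indeed, $\Gamma$ stays away from the points $a/N$ with $a\ge m_0$, so their contribution converges uniformly. The holes contribute a logarithmic potential with a plus sign, which is upper semicontinuous jointly in the measure and the point. On $\Sigma$ the roles are reversed.

In \eqref{kernel}, take $N\Gamma$ as the $z$-contour and move the $w$-contour to $N\Sigma$. The pole at $w=z$ gives
\begin{equation}\label{deformed}
\mcK_\nu(m,m')=\oint_{N\Gamma}\oint_{N\Sigma}\frac{\Phi_m(z)}{\Phi_{m'+1}(w)}\frac{dw\,dz}{(2\pi\imi)^2(w-z)}+\frac1{2\pi\imi}\int_{N\Gamma'}\frac{\Phi_m(z)}{\Phi_{m'+1}(z)}\,dz,
\end{equation}
where $\Gamma'$ is the part of $\Gamma$ outside $\Sigma$. Contours may be modified near $z_c$ and $\bar z_c$, where the $\Phi_m(Nz)$ have no zeros or poles.

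\subsection{Bulk}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Continuity of $F$ was shown after \eqref{subordination}. Let $m=m_0+l$ and $m'=m_0+l'$. By \eqref{step}, on the contours
\[
\Phi_m(Nz)/\Phi_{m_0}(Nz)=(N(z-t))^l\,(1+o(1)).
\]
By Hurwitz's theorem, $S_N'$ has a simple zero $z_N\to z_c$. Inside a small disc around $z_c$, translate both contours by $z_N-z_c$, and do the same symmetrically near $\bar z_c$. In the disc, Lemma~\ref{lem:contours} shows that $\Re(S_N(z)-S_N(z_N))$ is at most $-c|z-z_N|^2$ on $\Gamma$ and at least $c|z-z_N|^2$ on $\Sigma$. Together with \eqref{margin}, this shows that $N^{l'-l}$ times the double integral in \eqref{deformed} is $O(N^{-1/2})$.

The arc $\Gamma'$ runs from $\bar z_N$ to $z_N$, passing to the right of $t$. Hence
\[
N^{l'-l}\mcK_\nu(m,m')\to\frac1{2\pi\imi}\int_{\bar\zeta_c}^{\zeta_c}\zeta^{l-l'-1}d\zeta=|\zeta_c|^{l-l'}\,\frac{\sin((l-l')\arg\zeta_c)}{\pi(l-l')} .
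\]
Finally, $\zeta_c=\frac q\theta F(t)$, so $\arg\zeta_c=\pi\rho(t)$.
\end{proof}

\subsection{Edges and touching intervals}

\begin{proof}[Proof of Theorems~\ref{thm:airy} and~\ref{thm:pearcey}]
Transposition exchanges particles with holes and replaces $K_N(f)$ by $-K_N(-f)$. The Pearcey process is symmetric under reflection. So we may assume that $f_0>0$, which is case (B). Take $m_0=Nt_N+O(1)$. The single integral in \eqref{deformed} vanishes, since $\Gamma'=\Gamma_{\rm out}$ encloses no pole of the rational function $\Phi_m/\Phi_{m'+1}$.

Near $z_c$ we use the coordinate $f$ given by $z=Z_N(f)$, and we put $z_N=Z_N(f_N)$. Compare the sums in $S_N'$ with the integral in \eqref{F}, and apply Lemma~\ref{lem:frozen}(b). On a fixed disc around $z_c$ this gives
\[
S_N'(z)=\log\frac{q\widetilde F_N(z)}{z-t_N}+O(N^{-9/10})=-\log\Bigl(1+\frac\theta q\,\frac{K_N(f)-t_N}f\Bigr)+O(N^{-9/10}).
\]
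Since $Z_N'=q/\theta+K_N'$ and $K_N'(f_N)\to0$, it follows that
\begin{equation}\label{local}
\frac d{df}S_N(Z_N(f))=-\frac{K_N(f)-t_N}{f_0}\bigl(1+O(|f-f_N|)+o(1)\bigr)+O(N^{-9/10}).
\end{equation}
Put $f=f_N(1+U/\gamma)$. Let $d=3$ at an edge and $d=4$ at a cusp, so that $|\gamma|\asymp N^{1/d}$. Integrating \eqref{local}, we get
\begin{equation}\label{normalform}
N\bigl(S_N(z)-S_N(z_N)\bigr)\to
\begin{cases}-U^3/3&\text{at an edge},\\ U^4/4-\tau U^2/2&\text{at a cusp},\end{cases}
\end{equation}
locally uniformly in $U$. For $|f-f_N|\le\delta$ the error is at most $(C\delta+o(1))(1+|U|)^d$.

Let $m=Nt_N+\gamma\xi$ with $\xi$ bounded, and put $C_m=(Nz_N-m_0)^{m-m_0}$. By \eqref{step},
\[
\frac{\Phi_m(Nz)}{C_m\Phi_{m_0}(Nz)}\to e^{\xi U}.
\]
This ratio and its reciprocal are at most $e^{C(1+|U|)}$ for $|f-f_N|\le\delta$. They are $e^{O(N^{1/3})}$ on the rest of the contours.

Near $z_c$, the set $\{\Re S<\Re S(z_c)\}$ consists of $d$ curvilinear sectors of opening $\pi/d$, and so does the set $\{\Re S>\Re S(z_c)\}$. Each branch of $\Gamma$ lies in a sector of the first kind and each branch of $\Sigma$ in a sector of the second kind. The sectors are determined by the angles in Lemma~\ref{lem:contours}. Inside the circle $|f-f_N|=\delta$, replace each branch by the central ray of its sector and an arc of the circle. The bounds \eqref{margin} hold on these arcs. In terms of $\arg(f-f_N)$, the result is as follows.
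\begin{itemize}
\item At a cusp, $\Gamma_{\rm out}$, $\Sigma$ and $\Gamma_{\rm in}$ follow the rays $\pm\pi/4$, $\pm\pi/2$ and $\pm3\pi/4$.
\item At an edge with $\gamma>0$, $\Sigma$ and $\Gamma_{\rm in}$ follow the rays $\pm\pi/3$ and $\pm2\pi/3$. Both branches of $\Gamma_{\rm out}$ lie in one sector, so $\Gamma_{\rm out}$ can be closed along the circle.
\item At an edge with $\gamma<0$, $\Gamma_{\rm out}$ and $\Sigma$ follow the rays $\pm\pi/3$ and $\pm2\pi/3$, and $\Gamma_{\rm in}$ is closed along the circle.
\end{itemize}
Shift the vertices of $\Gamma$ by a unit distance in the $U$-plane, so that the contours are disjoint.

By \eqref{margin}, the contribution from outside the circle is exponentially small. Inside the circle, dominated convergence applies when $\delta$ is small. The differential in \eqref{deformed}, together with the extra factor in $\Phi_{m'+1}$, gives $(1+o(1))\,dU\,dW/(\gamma(W-U))$. At a cusp, $\gamma\,(C_{m'}/C_m)\mcK_\nu(m,m')$ therefore converges to the Pearcey kernel. At an edge,
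\[
|\gamma|\frac{C_{m'}}{C_m}\mcK_\nu(m,m')\to\iint\frac{\exp(W^3/3-\xi'W)}{\exp(U^3/3-\xi U)}\,\frac{dU\,dW}{(2\pi\imi)^2(W-U)}=\mcK_{\rm Airy}(\xi,\xi').
\]
Here $U$ runs up the rays $\pm2\pi/3$ and $W$ runs up the rays $\pm\pi/3$. When $\gamma<0$, the reversed orientation of $\Sigma$ accounts for the absolute value.

Now let $t=\sup\mcL$ and $f_0>0$, so that $\gamma>0$. The function $F$ is positive and increasing on $[t,\infty)$. The points $t'+\frac q\theta F(t')$ with $t'\ge t$ fill the half-line $[z_c,\infty)$. By Lemmas~\ref{lem:continue} and~\ref{lem:frozen}(b) and compactness, we may assume that $\nu$ has no particles to the right of $Nz_c$. So $\Gamma_{\rm out}$ can be dropped.

By \eqref{step},
\[
\frac{(w-z)\Phi_m(z)}{\Phi_{m+1}(w)}=\frac{\Phi_m(z)}{\Phi_m(w)}-\frac{\Phi_{m+1}(z)}{\Phi_{m+1}(w)},
\]
and $\Phi_m$ is entire for large $m$. Summing the diagonal of \eqref{kernel} therefore gives
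\[
\sum_{m'\ge m}\mcK_\nu(m',m')=\oint_{N\Gamma_{\rm in}}\oint_{N\Sigma}\frac{\Phi_m(z)}{\Phi_m(w)}\,\frac{dw\,dz}{(2\pi\imi)^2(w-z)^2}.
\]
By the estimates above, this converges to $\int_\xi^\infty\mcK_{\rm Airy}(x,x)\,dx$, which tends to $0$ as $\xi\to\infty$. So no rescaled particle escapes to $+\infty$, and the top particles converge jointly.
\end{proof}

\subsection{Near the corner}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
By \eqref{dysonK}, $Z_N(0)=k/N$, and so $\widetilde F_N(k/N)=0$. Lemma~\ref{lem:frozen}(a) applies to $\nu$. There are $k$ holes $h<k$, and for them $\delta_h=(k-h)/N$ lies in $[\delta,1]$ for a fixed $\delta>0$. For $m=k-l-\frac12$ with $l$ fixed,
\[
\Phi_m(k+Nx)=\mathrm{const}\cdot\frac{E(x)}{\prod_{j=0}^l(Nx+j+\frac12)},\qquad E(x)=q^{Nx}\prod_{h<k}\Bigl(1+\frac x{\delta_h}\Bigr),
\]
where the constant does not depend on $l$.

Put $k/N+x=Z_N(f)$. By \eqref{F} and Lemma~\ref{lem:frozen}(a), for small $x$,
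\[
\frac{E'(x)}{NE(x)}=\log\frac q{\widetilde Y_N(k/N+x)}+O(N^{-9/10})=-\log\Bigl(1+\frac\theta q\,\frac{K_N(f)-k/N}f\Bigr)+O(N^{-9/10}).
\]
Let $\gamma=\frac q\theta\sqrt{2N/K''(0)}$ and $Nx=\gamma U$. For bounded $U$ we have $f=\frac\theta qx\,(1+o(1))$. Integrating, we find
\[
\log E(x)=-N\bigl(K_N'(0)f+\tfrac14K_N''(0)f^2\bigr)+o(1)\to-sU-U^2/2 .
\]

In \eqref{kernel} put $z=k+\gamma U$ and $w=k+\gamma W$. Take the contours $|U|=1$ and $\Re W=2$. The second may be closed to the left, because $1/E$ decays there like $|x|^{-k}$. On the line $W=2+\imi y$,
\[
\frac{|E(\gamma W/N)|^2}{E(2\gamma/N)^2}\ge\Bigl(1+\frac{cy^2}N\Bigr)^k .
\]
For large $N$ this dominates any fixed power of $1+y^2$, up to a constant. By dominated convergence,
\[
\gamma^{l-l'}\mcK_\nu(m,m')\to\iint\frac{e^{-sU-U^2/2}\,U^{-l-1}}{e^{-sW-W^2/2}\,W^{-l'}}\,\frac{dU\,dW}{(2\pi\imi)^2(W-U)} .
\]
Insert $(W-U)^{-1}=\int_{-s}^\infty e^{-(x+s)(W-U)}dx$, and use the formulas
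\[
\oint e^{xU-U^2/2}\,\frac{dU}{2\pi\imi\,U^{l+1}}=\frac{\He_l(x)}{l!},\qquad
\int e^{W^2/2-xW}\,W^{l'}\frac{dW}{2\pi\imi}=\frac{\He_{l'}(x)e^{-x^2/2}}{\sqrt{2\pi}} .
\]
The limit equals $\sqrt{l'!/l!}\,\mcK^{\He}(l,l')$, which is conjugate to the stated kernel. The event $\lambda_1\le k-\Delta$ says that the sites $l=0,\dots,\Delta-1$ are holes, which gives the determinant.
\end{proof}

\section{Examples}\label{sec:examples}

Divide the columns into groups of sizes $b_lN$. Suppose that, inside the block formed by group $l$, every row and every column of $(p_{ij})$ has mean $\bar p_l$. The entries are otherwise arbitrary, subject to (H). Then $\alpha$ is constant and $\beta$ is constant on each group. With $a=n/N$ and $x=f/\av\alpha$, equations \eqref{dyson} and \eqref{dysonK} have the parametric solution
\begin{equation}\label{parametric}
f=x\Bigl(a+\sum_l\frac{b_l\bar p_l}{x+\bar p_l}\Bigr),\qquad K_N=ax+(1+x)\sum_l\frac{b_l\bar p_l}{x+\bar p_l}.
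\end{equation}
In the two examples below we write $b$ for $k/N$.

\subsection{Constant row and column means}

For a single group with mean $\bar p$, the edges are at
\[
t_\pm=(b-a)\bar p\pm2\sqrt{ab\,\bar p(1-\bar p)} .
\]
Suppose that $\bar p$ converges to a limit less than $\lim b$. Put $c=k/n$ and $y=\bar p/(1-\bar p)$. Theorem~\ref{thm:airy} gives Tracy--Widom fluctuations of $\lambda_1$ around $Nt_+$, on the scale $\gamma$ with
\[
\gamma^3\sim n\,\frac{\sqrt y\,(\sqrt c-\sqrt y)^2(1+\sqrt{cy})^2}{\sqrt c\,(1+y)^3}.
\]
For constant $p_{ij}$ this agrees with the constant in \cite[Section~5.1]{BNNS}. If instead $(\bar p-b)\sqrt{N/(ab)}\to s$, then Theorem~\ref{thm:corner} applies with this $s$. Both statements hold, for instance, for $p_{ij}=\bar p+\delta\cos(2\pi(i/n+j/k))$ with small $\delta$, which is not of product form.

\subsection{A cusp}

Take two groups of $k/2$ columns, with means $\bar p_\pm=(1\pm\sqrt b)/2$. In \eqref{parametric}, the equation $K_N=(b-a)/2$ is a cubic in $x$ with a triple root at $x=-\frac12$. At this point $f=-\frac12$ and $df/dx=2$. So there is a cusp with $f_0=-\frac12$, and $\tau=0$. The holes near the site $(k-n)/2$ converge to the Pearcey process. When the blocks are constant, this is the example of \cite[Section~5.2]{BNNS}. Theorem~\ref{thm:pearcey} also covers, for instance, $p_{ij}=\bar p_\pm+\delta\cos(2\pi(i/n+2j/k))$ with small $\delta$.

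\section{Conclusion and open problems}\label{sec:conclusion}

The four local regimes of the dual Schur measures are universal among the quasi-free states considered here. The proof of the bulk limit uses even less: it applies to $\mathcal T_\theta\omega$ for any sequence of states $\omega$ whose diagrams have a limit shape. The following questions are not settled by our arguments.
\begin{enumerate}
\item Theorems~\ref{thm:singular}--\ref{thm:corner} are proved only for diagonal $Q$ under (H). For a general $Q$, one needs substitutes for the error $N^{-3/2}$ in Proposition~\ref{prop:dyson} and for the positivity used in Lemma~\ref{lem:continue}.
\item Theorem~\ref{thm:bulk} does not cover covariances with spectrum near both $0$ and $1$, such as projections. The staircase shows that some nondegeneracy condition is needed.
\item Particle loss does not commute with the orthogonal and symplectic dual pairs. For them it would be natural to combine loss with gain.
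\item If $(p_{ij})$ is not of product form, $\mu_Q$ is in general not the law of the dual RSK shape of a Bernoulli matrix. For example, $S=\{(1,1),(2,2)\}$ gives each of the shapes $(2)$ and $(1,1)$ probability $\frac12$ in \eqref{measure}. Our results say nothing about the local statistics of that RSK shape.
\end{enumerate}

\end{document}
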